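# Exact norms and essential norms of weighted composition operators between Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tien and Khoi estimated the norm and essential norm of a weighted composition operator from $F^p(\mathbb C^n)$ to $F^q(\mathbb C^n)$. For all $0<p\le q<\infty$ we obtain an exact formula for the essential norm for every weight, and we compute the norm for every zero-free weight. We also improve the constants in their estimates, and show that the new upper constant is optimal whenever the linear part of the symbol is singular. For $q<p$ we improve their lower bound for every weight, and determine the norm for zero-free weights up to a factor depending only on $p$ and $q$.

## 1. Introduction

### 1.1. Setting

For an entire function $f$ on $\mathbb C^n$ and $0<p<\infty$, put
$$
[f](z)=|f(z)|e^{-|z|^2/2},\qquad \|f\|_p^p=\Big(\frac p{2\pi}\Big)^n\int_{\mathbb C^n}[f](z)^p\,dz .
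$$
The Fock space $F^p$ consists of the $f$ with $\|f\|_p<\infty$. The Weyl operators
$$U_wf(z)=e^{\langle z,w\rangle-|w|^2/2}f(z-w)$$
satisfy $[U_wf](z)=[f](z-w)$, and are surjective isometries of every $F^p$. We write $k_w=U_w1$.

Throughout, $Wf=W_{\psi,\varphi}f=\psi\cdot(f\circ\varphi)$ is a nonzero bounded operator from $F^p$ to $F^q$. Its essential norm $\|W\|_e$ is the infimum of $\|W-K\|$ over compact linear operators $K$. By [19, Proposition 3.1], the function
$$m(z)=|\psi(z)|e^{(|\varphi(z)|^2-|z|^2)/2}$$
is bounded, and $\varphi(z)=Az+b$ with $\|A\|\le1$. We exclude the rank-one case $A=0$.

Let $N=\ker A$, $E=N^\perp$ and $s=\dim E$. Let $\delta$ be the product of the nonzero singular values of $A$. Put
$$
\ell(x)=\Big(\Big(\frac q{2\pi}\Big)^{n-s}\int_N m(x+y)^q\,dy\Big)^{1/q},\qquad x\in E .
$$
This is the function $\ell$ of [19], written without coordinates. If $A$ is invertible, then $\ell=m$ and $\delta=|\det A|$.

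### 1.2. Previous results

Tien and Khoi [19, Theorems 3.8, 4.1 and 3.12] proved the following estimates. For $0<p\le q$,
$$\sup\ell\le\|W\|\le (q/p)^{n/q}\,\delta^{-2/q}\sup\ell. \tag{1.1}$$
For $1<p\le q$,
$$\limsup_{x\to\infty}\ell(x)\le\|W\|_e\le 2(q/p)^{n/q}\,\delta^{-2/q}\limsup_{x\to\infty}\ell(x). \tag{1.2}$$
For $q<p$ and $1/r=1/q-1/p$,
$$C^{-1}\delta^{2/r}e^{-|b'|^2/2}\|\ell\|_{L^r(E)}\le\|W\|\le C\delta^{-2/p}\|\ell\|_{L^r(E)}, \tag{1.3}$$
where $b'$ is the component of $b$ orthogonal to the range of $A$.

To my knowledge these remain the best general estimates in terms of $\ell$. Recent work treats finite sums of such operators in one variable [6, 14], and boundedness and compactness of Gaussian integral operators [17]. The essential norm bound in [14] still uses the one-variable form [18] of (1.2), with its factor $2$.

Exact values are known in special cases.

* Norms of unweighted composition operators were found by Carswell, MacCluer and Schuster [5] on $F^2$, and by Dai [7] on $F^p$. For kernel weights on $F^2$, see [9].
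* Viola [20, 21] computed the norms of embeddings between Hilbert spaces of entire functions with quadratic weights, and found Gaussian extremals. This covers the norm of $W$ when $\psi$ is zero-free, $A$ is invertible and $p=q=2$. The admissible zero-free weights in one variable were classified by Carroll and Gilmore [4].
* On $F^2$, the essential norm of an element of the Toeplitz algebra is the supremum of the norms of its limit operators [1, 10]. Applied to $W^*W$, this essentially gives the case $p=q=2$ of (1.4) below. For $p\ne2$, those papers determine essential norms on $F^p$ only up to constants.

### 1.3. New results

For $x\in\mathbb C^n$ put
$$\psi_x(z)=\psi(z+x)\exp\Big(\langle z,A^*\varphi(x)-x\rangle+\tfrac12\big(|\varphi(x)|^2-|x|^2\big)\Big).$$
We write $W_{\eta,A}$ for the operator with weight $\eta$ and symbol $z\mapsto Az$.

**Theorem A (arbitrary weights).** *Let $0<p\le q<\infty$.*

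*(i) We have*
$$\|W\|_e=\sup_{\|f\|_p=1}\ \limsup_{|w|\to\infty}\|WU_wf\|_q. \tag{1.4}$$
*If $A$ is invertible, this equals $\sup_\eta\|W_{\eta,A}\|$, where $\eta$ runs over the locally uniform limits of sequences $\psi_{x_j}$ with $|x_j|\to\infty$.*

*(ii) We have*
$$\sup\ell\le\|W\|\le\delta^{-2/q}\sup\ell,\qquad \limsup_{x\to\infty}\ell(x)\le\|W\|_e\le\delta^{-2/q}\limsup_{x\to\infty}\ell(x).$$

*(iii) For every singular $A$, the constant $\delta^{-2/q}$ is best possible in both upper bounds. For invertible $A$, the best constant in the upper bound for $\|W\|$ is at least*
$$c_q\,\delta^{-2/q}\big(1+n\log(n\|A^{-1}\|^2)\big)^{-1/2},$$
*where $c_q>0$ depends only on $q$.*

The removal of $(q/p)^{n/q}$ from (1.1) follows at once from a known inequality of Janson and Carlen. The new content is the identity (1.4), the removal of the factor $2$ and of the restriction $p>1$ from (1.2), and the optimality statement.

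Now suppose that $\psi$ has no zeros. Since $\psi=W1\in F^q$, we have $\psi=e^P$ with $\operatorname{Re}P\le C+|z|^2/2$. By the Borel–Carathéodory inequality, $P$ is a polynomial of degree at most $2$. Write its quadratic part as $\frac12z^{\mathsf T}Bz$, with $B$ symmetric, and put
$$m_0=\sup m,\qquad M(z)=|z|^2-|Az|^2-\operatorname{Re}z^{\mathsf T}Bz .$$
Boundedness of $m$ gives $M\ge0$.

We identify real quadratic forms on $\mathbb C^n=\mathbb R^{2n}$ with symmetric real-linear operators, and write $\operatorname{Det}$ for the real determinant. For a complex symmetric matrix $Z$, put $d(Z)=\det(I-Z^*Z)$.

**Theorem B (zero-free weights).** *Let $0<p\le q<\infty$ and let $\psi$ be zero-free. Then*
$$\|W\|=m_0\sup_{Z=Z^{\mathsf T},\ \|Z\|<1}\ \frac{d(Z)^{1/(2p)}}{d(B+A^{\mathsf T}ZA)^{1/(2q)}}. \tag{1.5}$$
*If $M$ is positive definite, then $W$ is compact and has exactly one extremal function up to scalars. This function is the exponential of a polynomial of degree at most $2$. If $M$ is singular, then $\|W\|_e=\|W\|$.*

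For $p=q$ the supremum has a closed form. Let $J$ denote multiplication by $i$.

**Corollary.** *Let $\psi$ be zero-free.*

*(i) Let $p=q$ and $M>0$. Let $\pm i\nu_1,\dots,\pm i\nu_n$, with $\nu_j>0$, be the eigenvalues of the real operator $J(I+2AM^{-1}A^*)$. Then*
$$\|W\|=m_0(\operatorname{Det}M)^{-1/(2p)}\prod_{j=1}^n\Big(\frac2{1+\nu_j}\Big)^{1/p}.$$
*For $p=q$, $n=1$ and $A=a$, whether or not $M$ is singular,*
$$\|W\|=m_0\left(\frac{2}{\sqrt{(1-|a|^2)^2-|B|^2}+\sqrt{(1+|a|^2)^2-|B|^2}}\right)^{1/p}.$$

*(ii) If $p\le q$ and $A$ is invertible, then $\|W\|\le\delta^{-1/q}m_0$. For $p=q$ and each invertible $A$, some zero-free weight satisfies $\|W\|=\|W\|_e=\delta^{-1/q}m_0$.*

Thus, for zero-free weights and invertible $A$, the determinant factor in (1.1) can be replaced by its square root. By Theorem A(iii), this is false for general weights.

For the remaining exponents, let $Q^h(z)=\frac12(Q(z)+Q(iz))$ be the Hermitian part of a real quadratic form $Q$. Put
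$$
\mathcal Q=\{Q>0:\ Q^h\le I\},\qquad \Phi(Q)=\frac{(\operatorname{Det}Q)^{1/(2p)}}{\operatorname{Det}(M+A^*QA)^{1/(2q)}},\qquad \gamma_p=\Gamma(1+p/2)^{1/p}.
$$

**Theorem C.** *Let $0<q<p<\infty$ and $1/r=1/q-1/p$.*

*(i) For every weight, $\|W\|\ge c\|\ell\|_{L^r(E)}$, where $c>0$ depends only on $p,q,s$.*

*(ii) If $\psi$ is zero-free, then $M>0$ and*
$$\frac{\gamma_q}{\gamma_p}\,m_0\max_{\mathcal Q}\Phi\le\|W\|\le m_0\max_{\mathcal Q}\Phi .$$
*If moreover $n=1$, $A=a$ and $p|a|^2\le q$, then (1.5) holds.*

Formula (1.5) fails in general for $q<p$; see the end of Section 6. I do not determine the exact norm throughout that range, nor the exact best constant in Theorem A(ii) for a fixed invertible $A$.

The proof of Theorem B uses Janson's device [11] of applying Nelson's inequality to small powers of the modulus of an entire function; see also [12]. The additional observation is that the first-order condition for the best Gaussian supplies the coupling which this device needs. Related results for Gaussian kernels on the whole of $L^p$ are due to Epperson [8] and Lieb [13]. Theorem C(i) uses Luecking's randomization method [15].

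## 2. Preliminaries

We use the following standard facts.

**(P1)** If $\Pi$ is an affine complex subspace of dimension $k$, then $(p/2\pi)^k\int_\Pi[f]^p\le\|f\|_p^p$. In particular, $[f]\le\|f\|_p$. See [19, Lemmas 2.1 and 2.2].

**(P2)** $\|f\|_q\le\|f\|_p$ for $0<p\le q$ [11, 3]. This is also the case $W=I$ of (1.5), whose proof does not use it.

**(P3)** $[f](z)^p\le C\int_{|u-z|<1}[f](u)^p\,du$, by subharmonicity of $|U_{-z}f|^p$. In particular, $[f]$ tends to $0$ at infinity when $f\in F^p$.

**(P4)** A family of entire functions satisfying $[f]\le g$ for a fixed $g\in L^p\cap L^\infty$ is relatively compact in $F^p$. This follows from Montel's theorem and dominated convergence.

**(P5)** If the points $v_j\in\mathbb C^k$ are at mutual distance at least $1$, then
$$\Big\|\sum_j|c_j|e^{-|\,\cdot\,-v_j|^2/4}\Big\|_{L^p}\le C_{p,k}\|c\|_{l^p}.$$
For $p\le1$ this follows by termwise integration, and for $p>1$ by Hölder's inequality.

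For $0\le t<1$ let $D_tf(z)=f(tz)$. Circular means of $|f|^p$ increase, so $D_t$ is a contraction of $F^p$. It is compact by (P1) and (P4), because
$$[D_tf](z)=[f](tz)\,e^{-(1-t^2)|z|^2/2}. \tag{2.1}$$

For any entire weight we have $[Wf](z)=m(z)[f](\varphi(z))$, and hence
$$\|Wf\|_q^q=\Big(\frac q{2\pi}\Big)^s\int_E\ell(x)^q\,[f](\varphi(x))^q\,dx. \tag{2.2}$$
A direct computation gives
$$U_{-x}WU_{\varphi(x)}=W_{\psi_x,A},\qquad |\psi_x(z)|e^{(|Az|^2-|z|^2)/2}=m(x+z). \tag{2.3}$$

Finally, we use the Gaussian entire function $G(z)=\sum_\alpha\xi_\alpha z^\alpha/\sqrt{\alpha!}$, where the $\xi_\alpha$ are independent standard complex Gaussians. The value $G(z)$ is a complex Gaussian of variance $e^{|z|^2}$, so
$$\mathbb E|G(z)|^k=\gamma_k^k\,e^{k|z|^2/2}\qquad(k>0). \tag{2.4}$$

## 3. Proof of Theorem A(i) and (ii)

Let $\Lambda$ be the right side of (1.4). Define
$$
\mathcal T_R(f)^q=\Big(\frac q{2\pi}\Big)^s\int_{x\in E,\ |x|>R}\ell(x)^q[f](\varphi(x))^q\,dx,
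$$
$$
\Theta_R=\sup_{\|f\|_p\le1}\mathcal T_R(f),\qquad \Theta=\lim_{R\to\infty}\Theta_R .
$$
The function $\ell$ is bounded by (1.1). We prove that $\Lambda\le\|W\|_e\le\Theta\le\Lambda$.

### Step 1: $\Lambda\le\|W\|_e$

Let $K$ be compact and $\|f\|_p=1$. Suppose that $|w_j|\to\infty$ and $\|WU_{w_j}f\|_q\to\lambda$. After passing to a subsequence, $KU_{w_j}f\to g$ in $F^q$. By (P3), $WU_{w_j}f\to0$ locally uniformly.

Let $\|\cdot\|_{q,R}$ be the $F^q$ quasi-norm with integration restricted to $|z|>R$, and let $\theta=\min(1,q)$. Then
$$\|W-K\|^\theta\ge\|WU_{w_j}f\|_{q,R}^\theta-\|KU_{w_j}f\|_{q,R}^\theta\longrightarrow\lambda^\theta-\|g\|_{q,R}^\theta .$$
Letting $R\to\infty$ gives $\|W-K\|\ge\lambda$.

### Step 2: $\|W\|_e\le\Theta$

Let $\chi_j(z)=\min(1,\max(0,2-|z|/j))$, and define
$$K_jf(z)=\pi^{-n}\int\chi_j(w)f(w)e^{\langle z,w\rangle-|w|^2}\,dw .$$
Then
$$[K_jf](z)\le\pi^{-n}\|f\|_p\int_{|w|\le2j}e^{-|z-w|^2/2}\,dw,$$
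so $K_j$ is compact on $F^p$ by (P4).

The same integral without $\chi_j$ reproduces $f$, since $[f]$ is bounded. As $\chi_j$ has Lipschitz constant $1/j$,
$$|K_jf(z)-\chi_j(z)f(z)|e^{-|z|^2/2}\le\frac1{j\pi^n}\int|z-w|e^{-|z-w|^2/2}[f](w)\,dw .$$
Consequently,
$$[f-K_jf]\le(1-\chi_j)[f]+\frac Cjf^\#,\qquad\text{where } f^\#(z)=\sup_w\,[f](w)e^{-|z-w|^2/4}. \tag{3.1}$$

By (P1), $f^\#\le\|f\|_p$. For $|u-w|<1$ we have $|z-u|^2\le2|z-w|^2+2$, so (P3) gives
$$f^\#(z)^p\le C\int[f](u)^pe^{-p|z-u|^2/8}\,du .$$
Thus $\|f^\#\|_{L^p}\le C\|f\|_p$. It follows from (3.1) that $\limsup_j\|I-K_j\|_{F^p\to F^p}\le1$, for every $p>0$.

Fix $R$. For large $j$, we have $\chi_j(\varphi(x))=1$ whenever $|x|\le R$. Splitting (2.2) at $|x|=R$ and using (3.1), we get
$$\|W-WK_j\|^q\le C_R\,j^{-q}+\Theta_R^q\|I-K_j\|^q .$$
Let $j\to\infty$ and then $R\to\infty$.

### Step 3: $\Theta\le\Lambda$

Fix $\tau,\sigma\in(0,1)$ and $\varepsilon>0$. We claim that, for large $R$,
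$$\mathcal T_R(U_wD_\tau g)\le(\Lambda+\varepsilon)\|g\|_p\qquad\text{for all } w\in\mathbb C^n,\ g\in F^p. \tag{3.2}$$

Indeed, $D_\tau$ maps the unit ball of $F^p$ onto a totally bounded subset of that ball, and the operators $WU_w$ are uniformly bounded. Using a finite net, we find $R_0$ such that $\|WU_wD_\tau\|\le\Lambda+\varepsilon$ for $|w|>R_0$. This proves (3.2) for those $w$ and every $R$.

For $|w|\le R_0$, use
$$[U_wD_\tau g](z)\le\|g\|_p\,e^{-(1-\tau^2)|z-w|^2/2}.$$
Since $\ell$ is bounded and $A$ is injective on $E$, (3.2) holds for these $w$ once $R$ is large.

Now let $\|f\|_p\le1$, and put $t=\tau\sigma$ and $f_w=U_wD_tU_{-w}f$. By (2.1), with $v=w-z$,
$$[f_w](z)=[f]\big(z+(1-t)v\big)e^{-(1-t^2)|v|^2/2}=\big|(U_{-z}f)((1-t)v)\big|\,e^{-(1-t)|v|^2}.$$
Subharmonicity in $v$ gives
$$[f](z)^q\le\Big(\frac{q(1-t)}\pi\Big)^n\int[f_w](z)^q\,dw .$$
Insert this in the definition of $\mathcal T_R$, and apply (3.2) with $g=D_\sigma U_{-w}f$. We obtain
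$$\mathcal T_R(f)^q\le(\Lambda+\varepsilon)^q\Big(\frac{q(1-t)}\pi\Big)^n\int\|D_\sigma U_{-w}f\|_p^q\,dw. \tag{3.3}$$

A change of variables gives
$$\|D_\sigma U_{-w}f\|_p^p=\sigma^{-2n}\Big(\frac p{2\pi}\Big)^n\int[f](u)^p\,e^{-p(\sigma^{-2}-1)|u-w|^2/2}\,du .$$
Since $q/p\ge1$, Minkowski's integral inequality in $L^{q/p}(dw)$ yields
$$\int\|D_\sigma U_{-w}f\|_p^q\,dw\le\sigma^{-2nq/p}\Big(\frac{2\pi\sigma^2}{q(1-\sigma^2)}\Big)^n .$$
Together with (3.3), this shows that
$$\Theta^q\le(\Lambda+\varepsilon)^q\,\sigma^{2n-2nq/p}\Big(\frac{2(1-\tau\sigma)}{1-\sigma^2}\Big)^n .$$
Let $\varepsilon\to0$, then $\tau\to1$, then $\sigma\to1$. This gives $\Theta\le\Lambda$ and proves (1.4).

### Step 4: the remaining assertions

Suppose that $A$ is invertible. By (2.3), the $\psi_x$ form a normal family, and
$$\|WU_{\varphi(x)}f\|_q=\|W_{\psi_x,A}f\|_q,\qquad [W_{\psi_x,A}f](z)\le(\sup m)\,[f](Az).$$
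Dominated convergence gives $\limsup_{|w|\to\infty}\|WU_wf\|_q=\sup_\eta\|W_{\eta,A}f\|_q$. Interchanging the suprema over $f$ and $\eta$ completes (i).

For (ii), a change of variables, (P1) on the subspace $\varphi(E)$, and (P2) give
$$\Big(\frac q{2\pi}\Big)^s\int_E[f](\varphi(x))^q\,dx\le\delta^{-2}\|f\|_q^q\le\delta^{-2}\|f\|_p^q. \tag{3.4}$$
Hence $\|W\|\le\delta^{-2/q}\sup\ell$ and $\Theta_R\le\delta^{-2/q}\sup_{|x|>R}\ell(x)$. This proves both upper bounds.

Applying (P1) on $x+N$ gives $\ell(x)\le\|Wk_{\varphi(x)}\|_q$. Together with (1.4) for $f=1$, this proves both lower bounds. ∎

## 4. Proof of Theorem A(iii)

Take $b=0$ and put $H=I-A^*A$. By (2.2) and (3.4), every entire weight with bounded $\ell$ defines a bounded operator.

### Singular $A$

We construct weights for which $\ell$ is nearly constant. For $x\in E$ and $u\in H(E)$, put
$$\kappa(x)=e^{-\langle Hx,x\rangle/2},\qquad \eta_u(x)=e^{\langle Hx,u\rangle-\langle Hu,u\rangle/2}.$$
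Then $|\eta_u(x)|\kappa(x)=\kappa(x-u)$.

Let $(u_j)_{j\ge1}$ enumerate a cubical lattice in $H(E)$; this is a single point if $H(E)=0$. Up to a constant factor,
$$S(x)=\sum_j\kappa(x-u_j)^q$$
is a Riemann sum for the Gaussian integral $\int_{H(E)}\kappa^q$. Hence $\sup S/\inf S\to1$ as the mesh tends to $0$.

Choose a unit vector $e\in N$ and a number $t\ge1$, and define
$$\psi(x+y)=\sum_j\eta_{u_j}(x)\,k_{jte}(y),\qquad x\in E,\ y\in N.$$
The series converges locally uniformly. Moreover,
$$\ell(x)=\Big\|\sum_jc_jk_{jte}\Big\|_{F^q(N)},\qquad\text{with } |c_j|=\kappa(x-u_j).$$

As $t\to\infty$, we have
$$\Big\|\sum_jc_jk_{jte}\Big\|_{F^q(N)}=(1+o(1))\|c\|_{l^q},$$
uniformly in $c\in l^q$. To see this, split each $k_{jte}$ at distance $t/2$ from $jte$. The inner parts have disjoint supports and a common norm tending to $1$. The outer parts have weighted modulus at most $e^{-t^2/16}e^{-|y-jte|^2/4}$, so their contribution is $o(1)\|c\|_{l^q}$ by (P5).

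Thus $\ell^q=(1+o(1))S$ uniformly on $E$. Given $\varepsilon>0$, we can therefore choose the lattice and $t$, and rescale $\psi$, so that $1-\varepsilon\le\ell\le1$. By (2.2),
$$\|Wk_{Ax}\|_q\ge(1-\varepsilon)\delta^{-2/q}\qquad\text{for all }x\in E.$$
By (1.4), $\|W\|\ge\|W\|_e\ge(1-\varepsilon)\delta^{-2/q}$.

### Invertible $A$

Suppose that $\|W\|\le C\sup m$ for all weights. Define $t\in[0,1)$ by $1-t^2=(n\|A^{-1}\|^2)^{-1}$, and take the random weight $\psi(z)=G(tH^{1/2}z)$.

For every $k>0$, (P1) and (2.4) give
$$m(z)=[D_tG](H^{1/2}z)\le\|D_tG\|_k,\qquad \mathbb E\|D_tG\|_k^k=\gamma_k^k(1-t^2)^{-n}.$$
Since $I-t^2H=A^*A+(1-t^2)H\le(1+1/n)A^*A$, we also have
$$\mathbb E\|W1\|_q^q=\gamma_q^q\det(I-t^2H)^{-1}\ge e^{-1}\gamma_q^q\,\delta^{-2}.$$
For $k\ge q$, Jensen's inequality therefore gives
$$e^{-1/q}\gamma_q\,\delta^{-2/q}\le C\gamma_k(1-t^2)^{-n/k}.$$
Take $k=2+q+n\log(n\|A^{-1}\|^2)$. Then $(1-t^2)^{-n/k}\le e$ and $\gamma_k\le\sqrt k$, and the assertion follows. ∎

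## 5. Zero-free weights

### 5.1. Reduction

For a complex symmetric matrix $Z$, put
$$g_Z(z)=e^{z^{\mathsf T}Zz/2},\qquad Q_Z(z)=|z|^2-\operatorname{Re}z^{\mathsf T}Zz .$$
Then $[g_Z]=e^{-Q_Z/2}$. By Takagi's factorization, the eigenvalues of $Q_Z$ are $1\pm\sigma_j$, where the $\sigma_j$ are the singular values of $Z$.

For every real form $Q>0$,
$$\Big(\frac p{2\pi}\Big)^n\int e^{-pQ(z)/2}\,dz=(\operatorname{Det}Q)^{-1/2}. \tag{5.1}$$
So $g_Z\in F^p$ exactly when $\|Z\|<1$, and then $\|g_Z\|_p=d(Z)^{-1/(2p)}$.

The function $\log m$ is a real polynomial of degree at most $2$ that is bounded above. It therefore attains its maximum at some $x_0$, and $m(x_0+z)=m_0e^{-M(z)/2}$. By (2.3), after composing with Weyl operators and dividing by a constant of modulus $m_0$, we may assume that
$$Wf(z)=g_B(z)f(Az),\qquad [Wf](z)=e^{-M(z)/2}[f](Az). \tag{5.2}$$
Then
$$Wg_Z=g_{Z'},\qquad Z'=B+A^{\mathsf T}ZA,\qquad Q_{Z'}=M+A^*Q_ZA .$$
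The quotient in (1.5) is thus $\|Wg_Z\|_q/\|g_Z\|_p=\Phi(Q_Z)$.

Every $Q\in\mathcal Q$ has the form
$$Q(z)=Q_Z(z)-|Lz|^2,\qquad L=(I-Q^h)^{1/2},\quad \|Z\|<1. \tag{5.3}$$

### 5.2. The main inequality

We use Nelson's theorem [16] in the following form. Let $1<\alpha\le\beta<\infty$ and $\rho^2=(\alpha-1)/(\beta-1)$. Let $X',X''$ be independent centred real Gaussian vectors with covariances $\rho^2\Sigma$ and $(1-\rho^2)\Sigma$. Then, for measurable $g\ge0$,
$$\big\|\mathbb E\big(g(X'+X'')\mid X'\big)\big\|_{L^\beta}\le\|g(X'+X'')\|_{L^\alpha}. \tag{5.4}$$

**Proposition.** *Let $0<p,q<\infty$, and let $W$ be given by (5.2) with $M>0$. Then $\Phi$ attains its maximum on $\mathcal Q$ at some $Q$, and $\|W\|\le\Phi(Q)$.*

*If $p\le q$, then $L=0$ in (5.3), so $\|W\|=\Phi(Q_Z)$. In this case the only extremal functions are the multiples of $g_Z$.*

*Proof.* We have $\operatorname{tr}Q=\operatorname{tr}Q^h\le2n$ on $\mathcal Q$, so the closure of $\mathcal Q$ is compact. Since $M>0$, the function $\Phi$ is continuous on this closure and vanishes at singular forms. Hence it has a maximizer $Q\in\mathcal Q$. Write $Q$ as in (5.3), and put
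$$Q_1=M+A^*QA,\qquad \Sigma_0=\frac1pQ^{-1},\qquad \Sigma_1=\frac1qAQ_1^{-1}A^*,\qquad \Delta=\Sigma_0-\Sigma_1 .$$

*First-order conditions.* The derivative of $\log\Phi$ at $Q$ in a symmetric direction $H$ is $\frac12\operatorname{tr}(\Delta H)$. Thus $\operatorname{tr}(\Delta H)\le0$ whenever $Q+tH\in\mathcal Q$ for small $t>0$. We use three admissible choices of $H$.

1. Take $H=\Delta-\Delta^h$, so that $H^h=0$. Taking the Hermitian part is an orthogonal projection for the trace inner product, so $\operatorname{tr}(\Delta H)=\operatorname{tr}H^2$. Hence $H=0$, that is, $\Delta$ is complex-linear.
2. Take any complex-linear $H\le0$. This gives $\Delta\ge0$.
3. Take $H=L^2=I-Q^h$. This gives $\operatorname{tr}(L\Delta L)\le0$, so $L\Delta L=0$.

*The coupling.* Let $X_1$ and $Y$ be independent centred Gaussian vectors in $\mathbb R^{2n}$ with covariances $\Sigma_1$ and $\Delta$. Then $X_0=X_1+Y$ has covariance $\Sigma_0$. By 1, $e^{i\theta}Y$ has the same law as $Y$ for every real $\theta$. By 3, $LY=0$ almost surely.

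For $f\in F^p$ put
$$h(z)=[f](z)\,e^{Q(z)/2}=|f(z)/g_Z(z)|\,e^{-|Lz|^2/2}.$$
By (5.1) and (5.2),
$$\|f\|_p=(\operatorname{Det}Q)^{-1/(2p)}\|h(X_0)\|_{L^p},\qquad \|Wf\|_q=(\operatorname{Det}Q_1)^{-1/(2q)}\|h(X_1)\|_{L^q}.$$
It therefore suffices to prove that
$$\|h(X_1)\|_{L^q}\le\|h(X_0)\|_{L^p}. \tag{5.5}$$

If $Ly=0$, the function $\lambda\mapsto h(x+\lambda y)^\varepsilon$ is subharmonic on $\mathbb C$ for every $\varepsilon>0$. Averaging over $|\lambda|=1$ and over $y=Y$ gives
$$h(x)^\varepsilon\le\mathbb E\,h(x+Y)^\varepsilon\qquad(x\in\mathbb C^n,\ \varepsilon>0). \tag{5.6}$$

*The case $q<p$.* By (5.6) with $\varepsilon=q$, and Jensen's inequality,
$$\|h(X_1)\|_{L^q}\le\|h(X_0)\|_{L^q}\le\|h(X_0)\|_{L^p}.$$

*The case $p\le q$.* Since $A^*QA<Q_1$, we have $\|Q^{1/2}AQ_1^{-1/2}\|<1$. Taking adjoints gives $AQ_1^{-1}A^*<Q^{-1}$, that is,
$$q\Sigma_1<p\Sigma_0 .$$
In particular $\Delta>0$, so $L=0$.

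Because the inequality is strict, we may choose $0<\varepsilon<p$ so small that
$$\Sigma_1\le\rho^2\Sigma_0,\qquad\text{where } \rho^2=\frac{p-\varepsilon}{q-\varepsilon}.$$
Realize $Y$ as $Y'+Y''$, where $X_1,Y',Y''$ are independent centred Gaussians, and $Y',Y''$ have covariances $\rho^2\Sigma_0-\Sigma_1$ and $(1-\rho^2)\Sigma_0$. Put $g=h^\varepsilon$, $\alpha=p/\varepsilon$ and $\beta=q/\varepsilon$.

Apply in turn (5.6), the conditional Jensen inequality, and (5.4) with $X'=X_1+Y'$ and $X''=Y''$:
$$
\|g(X_1)\|_{L^\beta}\le\big\|\mathbb E(g(X_0)\mid X_1)\big\|_{L^\beta}\le\big\|\mathbb E(g(X_0)\mid X_1,Y')\big\|_{L^\beta}\le\|g(X_0)\|_{L^\alpha}.
$$
This is (5.5). Equality holds for $f=g_Z$, because then $h=1$.

Conversely, if $f$ is extremal, then equality holds in (5.6) at some point $x$. Put $F=f/g_Z$. Since $Y$ has a positive density, for almost every $y$ the mean of $|F(x+\lambda y)|^\varepsilon$ over $|\lambda|=1$ equals $|F(x)|^\varepsilon$. The circular means of a nonconstant entire function of one variable increase strictly. Hence $F(x+y)=F(x)$ for almost every $y$, and $F$ is constant. ∎

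### 5.3. Proof of Theorem B

If $M>0$, the Proposition gives (1.5) and the statement on extremals. In this case $\ell(x)\to0$ as $x\to\infty$, so $W$ is compact by Theorem A(ii).

Suppose that $M$ is singular. For $0<t<1$, the operator $D_tW$ has the form (5.2) with $(A,B)$ replaced by $(tA,t^2B)$. Its quadratic form is $(1-t^2)I+t^2M>0$. By the Proposition and the contractivity of $D_t$,
$$\|D_tW\|=\sup_Z\frac{\|D_tWg_Z\|_q}{\|g_Z\|_p}\le\sup_Z\frac{\|Wg_Z\|_q}{\|g_Z\|_p}\le\|W\|.$$
Fatou's lemma gives $\|W\|\le\liminf_{t\to1}\|D_tW\|$. This proves (1.5), and also
$$\|W\|=\lim_{t\to1}\|D_tW\|. \tag{5.7}$$

Choose $v\ne0$ with $Mv=0$. Since $g_B\in F^q$, the form $M+A^*A=Q_B$ is positive definite, so $Av\ne0$. For real $\lambda$, (5.2) gives
$$[WU_{\lambda Av}f](z)=[Wf](z-\lambda v).$$
Hence $\|WU_{\lambda Av}f\|_q=\|Wf\|_q$, and (1.4) yields $\|W\|_e=\|W\|$. ∎

### 5.4. Proof of the Corollary

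(i) Put $V=I+2AM^{-1}A^*$ and $S=2Q_Z^{-1}-I$. The identity $\operatorname{Det}(I+XY)=\operatorname{Det}(I+YX)$ gives
$$\frac{\operatorname{Det}(M+A^*Q_ZA)}{\operatorname{Det}Q_Z}=\operatorname{Det}M\cdot\operatorname{Det}\big(Q_Z^{-1}+AM^{-1}A^*\big)=\operatorname{Det}M\cdot\operatorname{Det}\frac{S+V}2 .$$

Write $Q_Z=I-R$. Then $R$ runs over the symmetric real operators with $\|R\|<1$ and $JR=-RJ$. Therefore $S=(I+R)(I-R)^{-1}$ runs over all positive definite operators with $JSJ^{-1}=S^{-1}$. These are exactly the positive definite symplectic matrices.

By Williamson's theorem [22], there is a real symplectic matrix $T$ such that $T^{\mathsf T}VT=\mathcal D$, where $\mathcal Dz=(\nu_1z_1,\dots,\nu_nz_n)$. The map $S\mapsto T^{\mathsf T}ST$ permutes the positive definite symplectic matrices, and $\operatorname{Det}T=1$. So it remains to minimize $\operatorname{Det}(S+\mathcal D)$.

Conjugation by $J$ shows that $\operatorname{Det}(S+\mathcal D)=\operatorname{Det}(S^{-1}+\mathcal D)$. Also
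$$\begin{pmatrix}S+\mathcal D&I+\mathcal D\\ I+\mathcal D&S^{-1}+\mathcal D\end{pmatrix}=\begin{pmatrix}S&I\\ I&S^{-1}\end{pmatrix}+\begin{pmatrix}\mathcal D&\mathcal D\\ \mathcal D&\mathcal D\end{pmatrix}\ge0 .$$
Hence $S^{-1}+\mathcal D\ge(I+\mathcal D)(S+\mathcal D)^{-1}(I+\mathcal D)$. Taking determinants gives
$$\operatorname{Det}(S+\mathcal D)\ge\operatorname{Det}(I+\mathcal D)=\prod_j(1+\nu_j)^2,$$
with equality at $S=I$. Substitution in (1.5) gives the first formula.

For $n=1$, the eigenvalues of $M$ are $1-|a|^2\pm|B|$, and
$$\nu_1^2=\operatorname{Det}V=\frac{(1+|a|^2)^2-|B|^2}{(1-|a|^2)^2-|B|^2}.$$
This gives the second formula when $M>0$. The singular case follows from (5.7).

(ii) The real matrix of a form $z^*Hz-\operatorname{Re}z^{\mathsf T}Zz$, with $H$ Hermitian, is conjugate by a fixed unitary matrix to
$$\begin{pmatrix}H&-\bar Z\\-Z&\bar H\end{pmatrix}.$$
Schur complements preserve the order of positive definite matrices [2]. Applying this to $Q_{Z'}\ge A^*Q_ZA$ gives
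$$I-Z'^*Z'\ge A^*(I-Z^*Z)A .$$
Thus $d(Z')\ge\delta^2d(Z)$. Since $d(Z)\le1$ and $p\le q$, the quotient in (1.5) is at most $\delta^{-1/q}$.

For equality, unitary changes of variables reduce us to $A=\operatorname{diag}(a_j)$ with $0<a_j\le1$. Take $b=0$ and $\psi=g_B$ with $B=I-A^2$. Then $m_0=1$, and
$$M(z)=2\sum_j(1-a_j^2)(\operatorname{Im}z_j)^2$$
is nonnegative and singular. For $Z=tI$ we have $d(Z')/d(Z)\to\delta^2$ as $t\to1$. When $p=q$, Theorem B gives $\|W\|_e=\|W\|=\delta^{-1/q}$. ∎

## 6. Proof of Theorem C

(i) All constants in this part depend only on $p,q,s$. By (2.3) with $x=0$, we may assume that $b=0$. For $x,u\in E$, (2.3) also gives
$$\ell(x+u)^q\,e^{q(|u|^2-|Au|^2)/2}=\Big(\frac q{2\pi}\Big)^{n-s}\int_N|\psi_x(u+y)|^qe^{-q|y|^2/2}\,dy .$$
The integrand is subharmonic in $u$, so
$$\ell(x)^q\le C\int_{u\in E,\ |u|<1}\ell(x+u)^q\,du. \tag{6.1}$$

Tile $A(E)$ by unit cubes with centres $v_j$, and put
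$$\Omega_j=\{x\in E:|Ax-v_j|\le s+1\},\qquad \mu_j=\int_{\Omega_j}\ell^q .$$
Suppose that $Ax$ lies in the $j$th cube. Since $\|A\|\le1$, the unit ball of $E$ about $x$ lies in $\Omega_j$, and (6.1) gives $\ell(x)^q\le C\mu_j$. Writing $\ell^r=\ell^{r-q}\ell^q$, we obtain
$$\int_E\ell^r\le C\sum_j\mu_j^{r/q}. \tag{6.2}$$

Let $f=\sum_j\epsilon_jc_jk_{v_j}$, where the $\epsilon_j$ are independent random signs and $(c_j)$ is a finitely supported nonnegative sequence. The function $f$ depends only on the orthogonal projection onto $A(E)$. So (P5), applied in $A(E)$, gives $\|f\|_p\le C\|c\|_{l^p}$.

For complex numbers $\zeta_j$ we have $\mathbb E|\sum_j\epsilon_j\zeta_j|^q\ge\frac12\max_j|\zeta_j|^q$. Since the sets $\Omega_j$ have bounded overlap,
$$\sum_jc_j^q\,1_{\Omega_j}(x)\le C\,\mathbb E\big([f](Ax)^q\big).$$
By (2.2),
$$\sum_jc_j^q\mu_j\le C\|W\|^q\|c\|_{l^p}^q .$$
Duality between $l^{p/q}$ and $l^{r/q}$ gives $\sum_j\mu_j^{r/q}\le C\|W\|^r$. Together with (6.2), this proves (i).

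(ii) Normalize $W$ as in (5.2). Suppose that $Mv=0$ for some $v\ne0$. As in Section 5.3, $Av\ne0$. Then $\ell$ is invariant under translation by the nonzero projection of $v$ onto $E$. This is impossible, since $\ell$ is positive and belongs to $L^r(E)$ by (i). Hence $M>0$, and the Proposition gives the upper bound.

For the lower bound, write $Q\in\mathcal Q$ as in (5.3), and take the random function $f(z)=g_Z(z)G(Lz)$. By (2.4), $\mathbb E\big([f](z)^k\big)=\gamma_k^ke^{-kQ(z)/2}$. Thus (5.1) and (5.2) give
$$\mathbb E\|f\|_p^p=\gamma_p^p(\operatorname{Det}Q)^{-1/2},\qquad \mathbb E\|Wf\|_q^q=\gamma_q^q\operatorname{Det}(M+A^*QA)^{-1/2}.$$
By Jensen's inequality, $\mathbb E\|Wf\|_q^q\le\|W\|^q(\mathbb E\|f\|_p^p)^{q/p}$. Hence $\gamma_q\Phi(Q)\le\gamma_p\|W\|$.

Finally, let $n=1$, and let $Q$ be the maximizer in the Proposition. If $L\ne0$, then $L\Delta L=0$ forces $\Delta=0$, that is, $qQ_1=pA^*QA$. Taking Hermitian parts, which are now scalars, gives
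$$q(1-|a|^2)=(p-q)|a|^2Q^h<(p-q)|a|^2 .$$
This implies $q<p|a|^2$. So if $p|a|^2\le q$, then $L=0$, the function $g_Z$ attains the upper bound, and (1.5) holds. ∎

**Remark.** Formula (1.5) does not extend to all operators with $q<p$. Take $n=1$, $\psi=1$ and $\varphi(z)=az$ with $0<a<1$. Theorem C(i) gives $\|W\|\ge c(1-a^2)^{-1/r}$. The right side of (1.5) equals
$$\sup_{0\le x<1}\frac{(1-x)^{1/(2p)}}{(1-a^4x)^{1/(2q)}}\le(1-a^4)^{-1/(2r)},$$
which is smaller when $a$ is close to $1$.
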